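\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Interf}{\mathcal{I}}
\newcommand{\Hb}{\overline{H}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\title[Stability and Analyticity of Flat Fronts]{Stability and Analyticity of Flat Fronts for the Porous Medium Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Kienzler's theorem that flat travelling fronts of $\partial_t\rho=\Delta\rho^m$, $m>1$, are stable under small Lipschitz perturbations of the pressure. The proof rests on one weighted energy inequality, whose constant grows linearly in the number of derivatives. This inequality sets up a contraction in an algebra of analytic functions, so that existence, all derivative bounds and analyticity are obtained at once. No Gaussian bounds, singular integrals or parabolic regularity theory are needed. The argument also shows that the pressure is analytic in time and space up to the interface, as Kienzler conjectured.
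\end{abstract}

\maketitle
\tableofcontents

\section{The Porous Medium Equation}

\subsection{Background}

Let $m>1$ and $0<T\le\infty$. By a solution of the porous medium equation (PME)
\[
\partial_t\rho=\Delta\rho^m\quad\text{on }(0,T)\times\R^n
\]
we mean a non-negative $\rho\in L^m_{loc}$ that satisfies it in the sense of distributions. Such solutions are continuous \cite{DK93}, and two of them that attain the same initial value in the sense of distributions coincide \cite{DK84}. These are the only results on the PME that we use. They serve to identify the solution we construct with the given one.

Put $a=1/(m-1)$ and $c_m=m/(m-1)$. The pressure is $v=c_m\rho^{m-1}$. We write $\Pos(\rho)$ for the positivity set and $\Interf(\rho)$ for the interface, that is, the boundary of $\Pos(\rho)$ within $(0,T)\times\R^n$.

For $n=1$ a moving interface is analytic \cite{An88}. In higher dimensions the pressure can fail to be Lipschitz when a hole closes \cite{AG93}, so regularity requires some hypothesis. Smoothness for non-degenerate data is due to Daskalopoulos and Hamilton \cite{DH98}, who used degenerate Schauder estimates, and to Koch \cite{Ko99}, who used singular integrals. Chau and Weinkove \cite{CW23} obtained short time smoothness for smooth data and $m\le2$ from energy estimates and the Nash--Moser theorem.

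Kienzler \cite{Ki14} treated initial pressures that are merely Lipschitz and close to that of the flat front $v=(x_n+t)_+$. His proof passes from energy estimates to local regularity, Gaussian bounds for the Green function, and Calder\'on--Zygmund theory with Muckenhoupt weights on a space of homogeneous type. It then quotes \cite{Ko99} for smoothness, and uses a parameter argument of Angenent \cite{An90} for analyticity in the temporal and tangential directions. The method is surveyed in \cite{KL13} and carried over to related problems in \cite{Se15,SW24}. The theorem is an input to the result of Kienzler, Koch and V\'azquez \cite{KKV} that flat solutions are smooth. Their paper simplifies a Gaussian estimate from \cite{Ko99}, but quotes the theorem itself. For recent progress without a flatness assumption see \cite{LWZ}.

\subsection{Main Results}

Throughout, $\varepsilon$, $c$ and $C$ denote positive constants that depend only on $n$ and $m$. In particular they do not depend on the order of any derivative. The symbols $\nabla$, $\dv$ and $\Delta$ refer to the spatial variables, and a prime refers to the first $n-1$ of them.

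\begin{theorem}\label{thm:main}
There are $\varepsilon$ and $C$ with the following property. Let $v_0=c_m\rho_0^{m-1}$ be Lipschitz on $\R^n$ with
\[
\delta:=\|\nabla v_0-e_n\|_{L^\infty(\Pos(\rho_0))}\le\varepsilon,
\]
and let $\rho$ solve the PME on $(0,T)\times\R^n$ with initial value $\rho_0$. Then the restriction of the pressure $v$ to $\Pos(\rho)$ extends real analytically in $(t,x)$ to a neighbourhood of each point of $\Pos(\rho)\cup\Interf(\rho)$. For all $k\in\N_0$ and $\alpha\in\N_0^n$,
\begin{equation}\label{eq:main}
|\partial_t^k\partial_x^\alpha(\nabla v-e_n)|\le C^{1+k+|\alpha|}\,k!\,\alpha!\;t^{-k}\,\bigl(t(t+v)\bigr)^{-|\alpha|/2}\,\delta\quad\text{on }\Pos(\rho).
\end{equation}
The interface and the level sets $\{\rho=\lambda\}$, $\lambda>0$, are analytic hypersurfaces.
\end{theorem}

Since $t(t+v)\ge t^2$, this contains the main theorem \cite[Theorem 1.1]{Ki14}. The joint analyticity of the pressure is conjectured there, with a reference to \cite{Ko99} for analyticity in the spatial variables. We know of no earlier proof of it.

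The idea is to measure every derivative in $L^2$, with a weight that records its natural length scale. If $A_N$ and $B_N$ are the resulting sizes of the derivatives of order $N$ of the gradient of the solution and of the forcing, integration by parts gives
\[
A_N\le C\,(B_N+NA_{N-1}+NB_{N-1}).
\]
This recursion preserves factorial growth, and functions with factorial bounds form an algebra. A Picard iteration then finishes the proof.

Several ingredients are borrowed. The change of variables below comes from \cite{DH98,Ko99,Ki14}. Energy estimates with exponential weights, and the observation that each normal derivative raises the natural weight by one power, are in \cite{Ko99,Ki14}. Taking a supremum of local averages over all positions and scales follows \cite{KT01,KL13}. Proving analyticity by factorial bounds is classical \cite{MN57,Fr58}; see \cite{EMZ} for parabolic $L^2$ estimates of this kind. What we add is a choice of weights for which these estimates close by themselves for Lipschitz data.

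Let $H=\{y\in\R^n: y_n>0\}$ and $\Omega=(0,\infty)\times H$. In the time variable $s=t/a$, the PME on $\Pos(\rho)$ is equivalent to
\begin{equation}\label{eq:pressure}
v_s=v\Delta v+a|\nabla v|^2 .
\end{equation}
Suppose that $v$ and $w$ are related by $v(s,y',w(s,y))=y_n$, with $w_n=\partial_nw>0$. The chain rule gives
\begin{equation}\label{eq:chain}
v_s=-\frac{w_s}{w_n},\qquad \nabla v=\frac{(-\nabla'w,1)}{w_n},\qquad
w_n\Delta v=-\Delta'w+\partial_n\frac{1+|\nabla'w|^2}{w_n}.
\end{equation}
Hence \eqref{eq:pressure} is equivalent to the transformed pressure equation
\begin{equation}\label{eq:TPE}
w_s=y_n\Delta'w-(y_n\partial_n+a)\,\frac{1+|\nabla'w|^2}{w_n}\quad\text{on }\Omega .
\end{equation}
The flat front becomes $w=y_n-as$. The spatial scale of \eqref{eq:TPE} at $(s,y)$ is
\[
\ell=\ell(s,y)=\sqrt{s(s+y_n)},
\]
and for $s_0>0$, $z\in\Hb$ we consider the polydiscs
\[
\Pi_c(s_0,z)=\{(s,y)\in\mathbb{C}^{1+n}: |s-s_0|<cs_0,\ |y_i-z_i|<c\,\ell(s_0,z)\text{ for all }i\}.
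\]

\begin{theorem}\label{thm:TPE}
There are $\varepsilon$, $c$ and $C$ such that, for every Lipschitz function $u_0$ on $\Hb$ with $\|\nabla u_0\|_\infty\le\delta\le\varepsilon$, there is a $u\in C([0,\infty)\times\Hb)$ with $u(0,\cdot)=u_0$ and the following properties. The function $w=y_n-as+u$ solves \eqref{eq:TPE}. For all $s_0>0$ and $z\in\Hb$, the function $u$ extends holomorphically to $\Pi_c(s_0,z)$, and there
\[
|\nabla u|\le C\delta,\qquad |u_s|\le C\delta\,\ell(s_0,z)/s_0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:TPE}]
If $\rho_0=0$, then $\rho=0$ and there is nothing to prove. So assume $\rho_0\ne0$ and $\delta\le\frac12$.

\emph{The initial value.} The function $v_0-x_n$ is $\delta$-Lipschitz on every segment in $\Pos(\rho_0)$. Let $y,\bar y\in H$ and suppose that $v_0(x)=y_n$ at a point $x$ with $x'=y'$. Put $d=\bar y-y+2\delta|\bar y-y|e_n$, so that $d_n-\delta|d|\ge\bar y_n-y_n$. As long as the segment $x+\lambda d$, $0\le\lambda\le1$, stays in $\Pos(\rho_0)$, we have
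\[
v_0(x+\lambda d)\ge y_n+\lambda(\bar y_n-y_n)\ge\min(y_n,\bar y_n)>0 .
\]
So it never leaves $\Pos(\rho_0)$, and
\begin{equation}\label{eq:cone}
v_0\bigl(\bar y',\,x_n+\bar y_n-y_n+2\delta|\bar y-y|\bigr)\ge\bar y_n .
\end{equation}
In particular every vertical line meets $\Pos(\rho_0)$. On such a line $v_0$ has slope at least $\frac12$ wherever it is positive. It therefore vanishes on a lower half-line and increases strictly to infinity on the rest. Let $w_0(y',\cdot):[0,\infty)\to\R$ be the inverse of the increasing part. By \eqref{eq:cone}, $u_0=w_0-y_n$ is $2\delta$-Lipschitz.

\emph{The solution.} Take $u$ and $w$ from Theorem \ref{thm:TPE}, with $\varepsilon$ so small that $|\nabla u|\le\frac12$. For $x_n\ge w(s,x',0)$ define $v(s,x)$ by $w(s,x',v(s,x))=x_n$, and set $v=0$ elsewhere. Then $v$ is continuous on $[0,\infty)\times\R^n$, equals $v_0$ at $s=0$, and solves \eqref{eq:pressure} where it is positive.

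Put $\tilde\rho(t,x)=(v(t/a,x)/c_m)^a$. The space-time vector field
\[
(\tilde\rho,-\nabla\tilde\rho^{\,m})=\tilde\rho\,(1,-\nabla v)
\]
is continuous for $t>0$, divergence free where $v>0$, and zero elsewhere. The sets $\{v=\lambda\}$ are the graphs $x_n=w(s,x',\lambda)$, whose area is locally bounded as $\lambda\to0$. Applying the divergence theorem on $\{v>\lambda\}$ and letting $\lambda\to0$, we see that $\tilde\rho$ solves the PME. By uniqueness, $\tilde\rho=\rho$. The level sets and the interface are the graphs just mentioned, with $\lambda>0$ and $\lambda=0$ respectively, so they are analytic.

\emph{The estimates.} Fix $(s_0,x_0)$ with $s_0>0$ in the closure of $\{v>0\}$, and put $z=(x_0',v(s_0,x_0))$ and $L=\ell(s_0,z)\ge s_0$. On $\Pi_c(s_0,z)$ we have $|u-u(s_0,z)|\le C\delta L$. The equation $w(s,x',y_n)=x_n$ can be written as
\[
y_n=z_n+(x_n-x_{0,n})+a(s-s_0)-\bigl(u(s,x',y_n)-u(s_0,z)\bigr).
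\]
Let $c'=c/(4+4a)$, and let $(s,x)$ be complex with $|s-s_0|<c's_0$ and $|x_i-x_{0,i}|<c'L$ for all $i$. If $\varepsilon$ is small, the right hand side is a contraction of the disc $|y_n-z_n|\le cL/2$. Its fixed point is holomorphic in $(s,x)$. By continuity of $v$, it agrees with $v$ at the points of $\{v>0\}$ near $(s_0,x_0)$. This is the required extension. By \eqref{eq:chain} it satisfies
\[
|\nabla v-e_n|=\frac{|\nabla u|}{|1+u_n|}\le C\delta ,
\]
and Cauchy's estimates give \eqref{eq:main}.
\end{proof}

It remains to prove Theorem \ref{thm:TPE}.

\section{The Perturbation Equation}

\subsection{The Perturbational Setting}

For a vector field $G$ on $\Omega$ let
\[
\Div G=y_n\dv G+aG_n=y_n^{1-a}\dv(y_n^aG).
\]
Put $Q(p)=p\cdot p/(1+p_n)$. Since $(1+|p'|^2)/(1+p_n)=1-p_n+Q(p)$, the function $w=y_n-as+u$ solves \eqref{eq:TPE} if and only if
\begin{equation}\label{eq:lin}
u_s=\Div(\nabla u+F)
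\end{equation}
with $F=-Q(\nabla u)e_n$. We shall first solve \eqref{eq:lin} for a given field $F$.

\subsection{Weighted Measures}

Multi-indices $\beta=(\beta_0,\beta',\beta_n)\in\N_0^{1+n}$ include time as the variable number $0$, and $e_0,\dots,e_n$ are the unit multi-indices. To the variables we attach the scales
\[
R_0=s,\qquad R_1=\dots=R_{n-1}=\ell,\qquad R_n=\sqrt{sy_n},
\]
and we write
\[
R^\beta=\prod_{i=0}^nR_i^{\beta_i},\qquad D^\beta f=R^\beta\,\partial^\beta f .
\]
The operators $D^\beta$ obey the usual Leibniz formula. Every $R_i$ is non-decreasing in $s$ and $y_n$, and we have $s\le\ell\le s+y_n$ and $R_n\le\ell$.

For $\tau>0$ and $z\in\Hb$ put $L=\ell(\tau,z)$ and
\[
\omega(y)=\exp\bigl(-\sqrt{1+|y-z|/L}\,\bigr).
\]
As $L\ge\tau$, we have $L^2+L|y-z|\ge\tau(\tau+y_n)$, and therefore
\begin{equation}\label{eq:omega}
|\nabla\omega|=\frac{\omega}{2\sqrt{L^2+L|y-z|}}\le\frac{\omega}{2\,\ell(\tau,y)} .
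\end{equation}
Let $\mu_{\tau,z}$ be the probability measure $Z^{-1}\omega\,y_n^a\,ds\,dy$ on $(0,\tau)\times H$. The substitution $y=z+Lx$ shows that the normalising constant satisfies
\begin{equation}\label{eq:mass}
Z\le C\tau L^n(z_n+L)^a .
\end{equation}
For scalar or vector valued functions on $\Omega$ define
\[
[f]=\sup_{\tau>0,\;z\in\Hb}\|f\|_{L^2(\mu_{\tau,z})} .
\]

These averages control pointwise values at the cost of a fixed number of derivatives, namely $K=\lceil a\rceil+2n+2$.

\begin{lemma}\label{lem:sobolev}
For every $f\in C^\infty(\Omega)$ and every $\beta$,
\[
\sup_\Omega|D^\beta f|\le C\max_{|\gamma|\le K}[D^{\beta+\gamma}f].
\]
\end{lemma}

\begin{proof}
Let $g$ be smooth on $[0,1]^{1+n}$, and fix a smooth function $\chi$ on $[0,1]$ that equals $1$ near $0$ and $0$ near $1$. For $\theta\in[\frac12,1]^{1+n}$,
\[
g(0)=\frac{(-1)^K}{(K-1)!}\int_0^1\lambda^{K-1}\frac{d^K}{d\lambda^K}\bigl(\chi(\lambda)g(\lambda\theta)\bigr)\,d\lambda .
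\]
Average over $\theta$ and substitute $\zeta=\lambda\theta$, noting that $\zeta_n\le\lambda\le2\zeta_n$. This gives $|g(0)|\le C\sum_{|\gamma|\le K}\int\zeta_n^{K-n-1}|\partial^\gamma g|\,d\zeta$. Since $2(K-n-1)\ge a+K$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cube}
|g(0)|^2\le C\sum_{|\gamma|\le K}\int_{[0,1]^{1+n}}\zeta_n^{a+\gamma_n}|\partial^\gamma g|^2\,d\zeta .
\end{equation}

Now fix $(s_0,z)\in\Omega$ and put $L=\ell(s_0,z)$. Apply \eqref{eq:cube} to $g(\zeta)=(\partial^\beta f)(s,y)$, where $s=s_0(1+\zeta_0)$ and $y_i=z_i+L\zeta_i$. On this box each $R_i$ is at least as large as at the corner $(s_0,z)$. Moreover $y_n\ge\zeta_n(z_n+L)$, so that $R_n^2\ge\zeta_nL^2$. Hence
\[
R^\beta(s_0,z)\,\zeta_n^{\gamma_n/2}\,|\partial^\gamma g(\zeta)|\le|D^{\beta+\gamma}f(s,y)| .
\]
Finally, $L\le\ell(2s_0,z)\le2L$ and \eqref{eq:mass} imply that $d\mu_{2s_0,z}\ge c\,\zeta_n^a\,d\zeta$ on the box. The claim follows.
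\end{proof}

\subsection{Function Spaces}

Let $r\in(0,1)$ be the constant fixed in \eqref{eq:r} below. It depends only on $n$ and $m$. Put
\[
\kappa_N=\frac{N!}{r^N(N+1)^{K+2}},\qquad
\|f\|_X=\sup_\beta\frac{[D^\beta f]}{\kappa_{|\beta|}},
\]
and let $X$ be the space of all $f\in C^\infty(\Omega)$ for which this norm is finite. We use the same notation for vector fields. Lemma \ref{lem:sobolev} gives
\begin{equation}\label{eq:sup}
\sup_\Omega|D^\beta f|\le C\,\frac{N!}{r^N(N+1)^2}\,\|f\|_X,\qquad N=|\beta| .
\end{equation}
By \eqref{eq:sup} and Fatou's lemma, $X$ is complete.

\begin{lemma}\label{lem:X}
Let $f,g\in X$.
\begin{enumerate}
\item[(i)] We have $\|fg\|_X\le C\|f\|_X\|g\|_X$.
\item[(ii)] For all $s_0>0$ and $z\in\Hb$, the function $f$ extends holomorphically to $\Pi_c(s_0,z)$, and $|f|\le C\|f\|_X$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $|\beta|=N$. In the Leibniz formula for $D^\beta(fg)$, estimate the factor with fewer derivatives by \eqref{eq:sup}. As $\sum_{|\gamma|=k}\binom\beta\gamma=\binom Nk$, we obtain
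\[
[D^\beta(fg)]\le C\|f\|_X\|g\|_X\sum_{k\le N/2}\binom Nk\frac{k!\,\kappa_{N-k}}{r^k(k+1)^2}.
\]
The sum is at most $2^{K+2}\kappa_N\sum_k(k+1)^{-2}$.

(ii) By \eqref{eq:sup} and $|\beta|!\le(n+1)^{|\beta|}\beta!$, the function $f$ is real analytic in $\Omega$. More precisely, with $\theta=r/(4n+4)$, its Taylor series at any point of $\Omega$ converges on the polydisc with radii $2\theta R_i$ and is bounded there by $C\|f\|_X$. Let $L=\ell(s_0,z)$ and expand at $(s_0,z+\theta^2Le_n)$. At this point $R_n\ge\theta L$, so the polydisc of convergence contains $\Pi_{\theta^2}(s_0,z)$. Its intersection with $\Omega$ is convex, so the series equals $f$ on all of that intersection.
\end{proof}

We shall also use that, since $y_n/R_i\le\sqrt{y_n/s}$ for $1\le i\le n$,
\begin{equation}\label{eq:Div}
|\Div G|\le C\bigl(1+\sqrt{y_n/s}\,\bigr)\max_{|\beta|\le1}|D^\beta G| .
\end{equation}
For $G\in X$ the right hand side is integrable in time down to $s=0$. We may therefore state the linear result as follows.

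\begin{theorem}\label{thm:linear}
For every Lipschitz function $u_0$ on $\Hb$ and every vector field $F\in X$ there is a $u\in C^\infty(\Omega)$ with
\[
\|\nabla u\|_X\le C_1\bigl(\|\nabla u_0\|_\infty+\|F\|_X\bigr),
\]
where $C_1=C_1(n,m)$, and
\begin{equation}\label{eq:integral}
u(s,y)=u_0(y)+\int_0^s\Div(\nabla u+F)(\bar s,y)\,d\bar s .
\end{equation}
\end{theorem}

We call such a $u$ a solution with data $(u_0,F)$. Uniqueness will not be needed.

\section{Linear Estimates}

\subsection{Regular Solutions}

Call a function \emph{regular} if it is smooth on $[0,\infty)\times\Hb$ and each of its derivatives grows at most polynomially in $y$, locally uniformly in $s$. To have regular solutions at our disposal we use an explicit formula. It is a special case of the characteristic function of Heston's diffusion \cite{He93}.

\begin{lemma}\label{lem:regular}
If $u_0\in C_c^\infty(\R^n)$ and $F\in C_c^\infty((0,\infty)\times\R^n;\R^n)$, then \eqref{eq:lin} has a regular solution with initial value $u_0$.
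\end{lemma}

\begin{proof}
For $\xi\in\R^n$ and $s\ge0$ put
\[
J=\cosh(s|\xi'|)-i\xi_n\frac{\sinh(s|\xi'|)}{|\xi'|},\qquad
\Lambda=\frac{J_s}{J},\qquad
\Phi(s,y,\xi)=J^{-a}e^{i\xi'\cdot y'-\Lambda y_n},
\]
where $J=1-i\xi_ns$ if $\xi'=0$. We have $\operatorname{Re}J\ge1$, $\operatorname{Re}\Lambda=\partial_s\log|J|\ge0$, $|\Lambda|\le|\xi|$ and $\Lambda_s=|\xi'|^2-\Lambda^2$. It follows that
\[
\Phi_s=y_n\Delta\Phi+a\,\partial_n\Phi,\qquad\Phi(0,y,\xi)=e^{i\xi\cdot y},\qquad|\Phi|\le1\ \text{ for }y\in\Hb,
\]
and that each derivative of $\Phi$ in $(s,y)$ is bounded by a polynomial in $|\xi|$ and $y_n$. Let $g=\Div F$, and normalise the spatial Fourier transform by $u_0=\int\hat u_0(\xi)e^{i\xi\cdot y}d\xi$. The real part of
\[
\int\hat u_0(\xi)\,\Phi(s,y,\xi)\,d\xi+\int_0^s\!\!\int\hat g(\bar s,\xi)\,\Phi(s-\bar s,y,\xi)\,d\xi\,d\bar s
\]
is the required solution.
\end{proof}

\subsection{Energy Theory}

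Fix $\tau>0$ and $z\in\Hb$. Write $\mu=\mu_{\tau,z}$ and $\|\cdot\|=\|\cdot\|_{L^2(\mu)}$, and set
\[
A_N=\max_{|\beta|=N}\|D^\beta\nabla u\|,\qquad B_N=\max_{|\beta|=N}\|D^\beta F\| .
\]
The following proposition is the core of the proof. It does not involve the constant $r$.

\begin{proposition}\label{prop:energy}
There is a $C_0=C_0(n,m)\ge1$ such that, whenever $u$ and $F$ are regular and satisfy \eqref{eq:lin}, and $u_0=u(0,\cdot)$,
\begin{align}
A_0&\le C_0\bigl(B_0+\|\nabla u_0\|_\infty\bigr),\label{eq:A0}\\
A_N&\le C_0\bigl(B_N+NA_{N-1}+NB_{N-1}\bigr)\quad\text{for }N\ge1.\label{eq:AN}
\end{align}
\end{proposition}

\begin{proof}
Put $G=\nabla u+F$. Double integrals are taken over $(0,\tau)\times H$ with respect to Lebesgue measure. All integrals below converge, because $a>0$ and $\omega$ decays faster than any power. Spatial integrations by parts produce no boundary terms, because each flux carries a positive power of $y_n$.

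\emph{Order zero.} Let $h=u-u_0$. Multiply \eqref{eq:lin} by $e^{-s/\tau}h\,\omega y_n^{a-1}/Z$, integrate by parts, and drop the non-negative term at $s=\tau$. With \eqref{eq:omega} we get
\[
\int e^{-s/\tau}\Bigl(\frac{h^2}{2\tau y_n}+G\cdot\nabla h\Bigr)d\mu
\le\int e^{-s/\tau}\frac{|G|\,|h|}{2\sqrt{\tau y_n}}\,d\mu
\le\int e^{-s/\tau}\Bigl(\frac{h^2}{2\tau y_n}+\frac{|G|^2}8\Bigr)d\mu .
\]
Since $\nabla h=G-(F+\nabla u_0)$, this implies $\|G\|\le2\|F+\nabla u_0\|$, and \eqref{eq:A0} follows.

\emph{The differentiated equation.} Let $N\ge1$ and choose $\beta$ with $|\beta|=N$ and $\|D^\beta\nabla u\|=A_N$. Abbreviate
\[
A=A_N,\qquad B=B_N,\qquad S=A_{N-1}+B_{N-1},
\]
\[
E=\|D^\beta u/R_n\|,\qquad\tilde E=\|D^\beta u/\ell\|\le E .
\]
Put $f=\partial^\beta u$ and $b=a+\beta_n$. Applying $\partial^\beta$ to \eqref{eq:lin} gives
\begin{equation}\label{eq:diff}
f_s=y_n^{1-b}\dv\bigl(y_n^b\,\partial^\beta G\bigr)+\beta_n\sum_{j=1}^{n-1}\partial^{\beta-e_n+e_j}G_j .
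\end{equation}
We have $R^{2\beta}d\mu=\phi\,y_n^b\,ds\,dy$, where
\[
\phi=Z^{-1}s^{2\beta_0+|\beta'|+\beta_n}(s+y_n)^{|\beta'|}\,\omega .
\]
This weight vanishes at $s=0$ and satisfies
\[
\phi_s\le\frac{2N}{s}\,\phi,\qquad|\nabla\phi|\le\frac{|\beta'|+\frac12}{\ell}\,\phi,\qquad
\iint\frac{f^2\phi\,y_n^{b-1}}{s}=E^2 .
\]
Multiply \eqref{eq:diff} by $f\phi\,y_n^{b-1}$ and integrate by parts. The left hand side contributes at least $-NE^2$. In the last term of \eqref{eq:diff} we use that $R_n^2/y_n=s\le\ell$, so that
\[
\frac{R^{2\beta}}{y_n}\,|f|\,|\partial^{\beta-e_n+e_j}G_j|\le\frac{|D^\beta u|}{R_n}\,|D^{\beta-e_n+e_j}G| .
\]
Every derivative $D^\gamma G$ with $|\gamma|=N$ has norm at most $A+B$. We arrive at
\[
A^2-AB\le\int D^\beta G\cdot D^\beta\nabla u\,d\mu\le NE^2+(A+B)\bigl((|\beta'|+\tfrac12)\tilde E+n\beta_nE\bigr).
\]
If $\beta_j\ge1$ for some $1\le j<n$, then $D^\beta u/\ell=D^{\beta-e_j}\partial_ju$. If $\beta_n\ge1$, then $D^\beta u/R_n=D^{\beta-e_n}\partial_nu$. Thus
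\begin{equation}\label{eq:lower}
\tilde E\le S\ \text{ if }\beta'\ne0,\qquad E\le S\ \text{ if }\beta_n\ne0,
\end{equation}
and consequently
\begin{equation}\label{eq:key}
A^2\le AB+NE^2+(A+B)\bigl(\tfrac12E+nNS\bigr).
\end{equation}

\emph{The bound for $E$.} We claim that
\begin{equation}\label{eq:E}
E^2\le CS(A+S).
\end{equation}
If $\beta_n\ne0$, this is contained in \eqref{eq:lower}.

If $\beta_n=0$ and $\beta'\ne0$, put $\psi=\phi/(s+y_n)$. The identity
\[
\frac1{sy_n}=\frac1{\ell^2}+\frac1{y_n(s+y_n)}
\]
shows that $E^2=\tilde E^2+\iint f^2\psi\,y_n^{a-1}$. We have $\psi\le\phi/\ell$. Since $|\beta'|\ge1$, we also have $\partial_n\psi\ge-\psi/(2\ell)$. An integration by parts in $y_n$ therefore gives
\[
a\iint f^2\psi\,y_n^{a-1}=-\iint\bigl(2f\,\partial_nf\,\psi+f^2\,\partial_n\psi\bigr)y_n^a\le2\tilde EA+\tfrac12\tilde E^2 .
\]
Together with $\tilde E\le S$ this proves \eqref{eq:E}.

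In the remaining case $\beta=Ne_0$, the equation says that $f=\Div\partial_s^{N-1}G$. Hence
\[
E^2=-\iint s^{-1}y_n^a\,\partial_s^{N-1}G\cdot\nabla(f\phi)\le S\bigl(A+\tfrac12E\bigr),
\]
which again implies \eqref{eq:E}.

\emph{Conclusion.} In \eqref{eq:key} use $\frac12(A+B)E\le\frac14(A^2+B^2)+\frac12E^2$, absorb $\frac14A^2$ on the left, and insert \eqref{eq:E}. With $U=B+NS$ the result is $A^2\le C(AU+U^2)$. Thus $A\le CU$, which is \eqref{eq:AN}.
\end{proof}

We now fix
\begin{equation}\label{eq:r}
r=2^{-K-3}/C_0,\qquad\text{so that}\qquad C_0N\kappa_{N-1}\le\tfrac12\kappa_N\quad\text{for all }N\ge1 .
\end{equation}

\subsection{Estimates for Rough Data}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Subtracting a constant, we may assume that $u_0(0)=0$. Extend $u_0$ to $\R^n$ by even reflection. Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, let $\eta_j$ be a standard mollifier of width $1/j$, and put
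\[
u_0^j=\chi(|y|/j)\,(u_0*\eta_j),\qquad
F^j=\chi_jF,\qquad\chi_j=\chi(s/j)\,(1-\chi(js))\,\chi(|y|/j).
\]
Then $u_0^j\to u_0$ locally uniformly, and $\|\nabla u_0^j\|_\infty\le C\|\nabla u_0\|_\infty$. By Lemma \ref{lem:X}(ii), $F^j$ is the restriction to $\Omega$ of a field in $C_c^\infty((0,\infty)\times\R^n;\R^n)$. Let $u^j$ be the regular solution given by Lemma \ref{lem:regular}, and let $A_N^j$ and $B_N^j$ be the corresponding quantities in Proposition \ref{prop:energy}.

On the support of $\chi_j$ all $R_i$ are at most $3j$, so each $D^\gamma\chi_j$ is bounded uniformly in $j$. By \eqref{eq:sup}, each $D^\beta F^j$ is then bounded uniformly in $j$, and it converges pointwise to $D^\beta F$. This has two consequences.

First, Proposition \ref{prop:energy} bounds each $A_N^j$ uniformly in $j$, $\tau$ and $z$. By Lemma \ref{lem:sobolev}, each $D^\beta\nabla u^j$ is bounded on $\Omega$ uniformly in $j$. Along a subsequence, $\nabla u^j$ converges in $C^\infty_{loc}(\Omega)$. By \eqref{eq:Div} and dominated convergence we can pass to the limit in the identity \eqref{eq:integral} for $u^j$. Thus $u^j$ converges to a function $u\in C^\infty(\Omega)$ that satisfies \eqref{eq:integral}.

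Second, let $\Theta=\|F\|_X+\sup_j\|\nabla u_0^j\|_\infty$ and fix $\tau$ and $z$. By bounded convergence, $\lim_jB_N^j\le\Theta\kappa_N$. We claim that
\[
\limsup_{j\to\infty}A_N^j\le3C_0\Theta\kappa_N .
\]
For $N=0$ this follows from \eqref{eq:A0}. If it holds for $N-1$, then by \eqref{eq:AN} and \eqref{eq:r}
\[
\limsup_{j\to\infty}A_N^j\le C_0\Theta\kappa_N+\tfrac12(3C_0+1)\Theta\kappa_N\le3C_0\Theta\kappa_N .
\]
Apply Fatou's lemma and take the supremum over $\tau$ and $z$ to obtain $\|\nabla u\|_X\le3C_0\Theta$.
\end{proof}

\section{Non-Linear Estimates}

\begin{proof}[Proof of Theorem \ref{thm:TPE}]
Since $Q(p)=(p\cdot p)\sum_{k\ge0}(-p_n)^k$, Lemma \ref{lem:X}(i) shows that $Q$ maps a ball around $0$ in $X$ into $X$, and that on this ball
\begin{equation}\label{eq:Q}
\|Q(p)-Q(q)\|_X\le C\bigl(\|p\|_X+\|q\|_X\bigr)\|p-q\|_X .
\end{equation}
Let $p^0=0$ and $F^0=0$, and let $u^1$ be a solution with data $(u_0,0)$ as in Theorem \ref{thm:linear}. Given $u^j$, put $p^j=\nabla u^j$ and $F^j=-Q(p^j)e_n$. Obtain $u^{j+1}$ by adding to $u^j$ a solution with data $(0,F^j-F^{j-1})$. Then $u^{j+1}$ satisfies \eqref{eq:integral} with $F=F^j$. If $\varepsilon$ is small, Theorem \ref{thm:linear} and \eqref{eq:Q} give by induction
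\[
\|p^{j+1}-p^j\|_X\le2^{-j}C_1\delta,\qquad\|p^j\|_X\le2C_1\delta .
\]
Hence $p^j$ converges in $X$ to some $p$. By \eqref{eq:sup} and \eqref{eq:Div} we may pass to the limit in \eqref{eq:integral}. We obtain a function $u$ with $\nabla u=p$ and
\[
u_s=\Div G,\qquad G=p-Q(p)e_n,\qquad\|p\|_X+\|G\|_X\le C\delta,\qquad|u-u_0|\le C\delta\,\ell .
\]
In particular $w=y_n-as+u$ solves \eqref{eq:TPE}, and $u$ attains $u_0$ locally uniformly.

Finally let $s_0>0$, $z\in\Hb$ and $L=\ell(s_0,z)$. By Lemma \ref{lem:X}(ii), $p$ and $G$ extend holomorphically to $\Pi_c(s_0,z)$ and are bounded there by $C\delta$. On $\Pi_{c/2}(s_0,z)$, Cauchy's estimate gives
\[
|\Div G|\le C\delta\,(1+z_n/L)\le C\delta\,L/s_0 .
\]
The holomorphic form $\Div G\,ds+p\cdot dy$ equals $du$ on the part of this polydisc that lies in $\Omega$. By the identity theorem it is closed on the whole polydisc. A suitable primitive extends $u$ and satisfies the stated bounds. This also extends $u$ continuously to $y_n=0$, and the proof is complete.
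\end{proof}

\end{document}
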